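\documentclass[letterpaper]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\sph}{\widehat{\mathbb C}}
\newcommand{\Mob}{\text{\rm M\"ob}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{Mod}

\title{Koebe uniformization, conformal symmetries, and Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{circle domain, Koebe conjecture, conformal automorphism, Kleinian group, transboundary modulus}
\subjclass[2020]{Primary 30C20; Secondary 30F40, 30C62}

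\begin{document}

\begin{abstract}
We prove that, given a planar domain and a finitely generated group of its conformal automorphisms, there is a conformal map onto a circle domain that turns the group into a group of M\"obius transformations. Nothing is assumed about the boundary. This is a common extension of the recent solution of Koebe's conjecture, which we use, and of the classical uniformization of closed Riemann surfaces by Koebe groups. We obtain the same conclusion for infinitely generated groups that admit an invariant system of annuli whose moduli do not decay too fast.
\end{abstract}

\maketitle

\section{Introduction}

We show that the circle domain representing a planar domain can be chosen so that it displays the conformal symmetries of that domain.

\begin{theorem}\label{theorem:main}
Let $\Omega\subset\sph$ be a domain and let $G$ be a finitely generated group of conformal automorphisms of $\Omega$. Then there is a conformal map $f$ from $\Omega$ onto a circle domain such that $f\circ g\circ f^{-1}$ is the restriction of a M\"obius transformation for every $g\in G$.
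\end{theorem}

A \emph{pair} $(\Omega,G)$ will always consist of a domain and a group of its conformal (that is, holomorphic) automorphisms. We call a map $f$ as in the theorem a \emph{symmetric uniformization} of the pair, and we abbreviate the last condition to $fGf^{-1}\subset\Mob$.

\subsection{Background}
Call a subset of $\sph$ \emph{round} if it is a closed geometric disk or a point. A \emph{circle domain} is a domain with round complementary components. Koebe \cite{Koe08} asked in 1908 whether every domain has a conformal map onto a circle domain, and he answered the question in finite connectivity. The countable case is due to He and Schramm.

\begin{known}[\cite{HS93}]\label{known:HS}
A domain with at most countably many complementary components has a conformal map onto a circle domain, unique up to postcomposition with M\"obius transformations.
\end{known}

Schramm \cite{Sch95} introduced transboundary modulus and treated cofat domains. His method was extended to further classes by Esmayli and Rajala \cite{ER}, by Karafyllia and Ntalampekos \cite{KN}, who treated John domains, and by Li and Rajala \cite{LR}. The general case was settled in a recent preprint, which is accompanied by a formal verification.

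\begin{known}[\cite{Ope26}]\label{known:Koebe}
Every domain in $\sph$ has a conformal map onto a circle domain.
\end{known}

A second line of work, going back to Klein and Koebe, asks for conformal models in which a given group acts by M\"obius transformations. The general result is due to Maskit.

\begin{known}[\cite{Mas68}]\label{known:Maskit}
Every domain in $\sph$ is conformally equivalent to a domain all of whose conformal automorphisms are M\"obius transformations.
\end{known}

Theorem \ref{known:Koebe} says nothing about automorphisms, and Theorem \ref{known:Maskit} says nothing about the shape of the boundary. When $\Omega/G$ is a closed surface, both can be controlled at once by Maskit's theory of Koebe groups \cite{Mas75}. Theorem \ref{theorem:main} controls both for an arbitrary domain. It has the following consequence for Riemann surfaces with arbitrary ideal boundary.

\begin{corollary}
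Every regular planar covering of a Riemann surface, possibly branched, with finitely generated deck group is conformally equivalent to a covering $D\to D/\Gamma$, where $D$ is a circle domain and $\Gamma$ is a Kleinian group. In particular, every Riemann surface of finite genus $n$ is the quotient of a circle domain by a free Kleinian group of rank $n$.
\end{corollary}

For the second statement, view the surface topologically as a closed surface with a closed totally disconnected set removed, and restrict a Schottky covering.

Theorem \ref{known:Koebe} is used as a black box, and only in the proof of Theorem \ref{theorem:simple}. We do not reprove it.

\subsection{Uniqueness}
If the conformal map of $\Omega$ onto a circle domain is unique up to M\"obius transformations, then it is automatically symmetric. This covers countably connected domains. However, the automorphism group of a countably connected circle domain with at least three complementary components is Fuchsian or elementary \cite{Sho13}. All other groups occur only in uncountable connectivity, where uniqueness can fail; see the survey \cite{NY26}.

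Symmetry can then fail too. Let $E\subset\C\setminus\{0\}$ be a Cantor set of positive area that is invariant under $\sigma(z)=-z$. Let $h$ be a quasiconformal map of $\sph$ whose Beltrami coefficient is $1/2$ on $E\cap\{\operatorname{Re}z>0\}$ and zero elsewhere. Then $h\sigma h^{-1}$ is a conformal automorphism of the circle domain $\sph\setminus h(E)$, and it is not a M\"obius transformation. So the circle domain in Theorem \ref{theorem:main} has to be chosen with the group in mind.

\subsection{Infinitely generated groups}
We deduce Theorem \ref{theorem:main} from a statement that does not require finite generation. Let $\mathcal C(Y)$ be the set of complementary components of a domain $Y$, which we call its \emph{ends}. Let $\hat Y$ be the topological sphere obtained from $\sph$ by collapsing each end to a point. Automorphisms of $Y$ extend to homeomorphisms of $\hat Y$.

\begin{definition}
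A pair $(Y,H)$ is \emph{simple} if $H$ is finite, or if $H$ fixes an end $b$ and acts properly discontinuously on $\hat Y\setminus\{b\}$. In the first case we may write $b=\emptyset$.
\end{definition}

A \emph{collar system} for $(\Omega,G)$ is a $G$-invariant, locally finite family $\mathcal A$ of pairwise disjoint annuli in $\Omega$. Each $A\in\mathcal A$ is required to have a conformal coordinate $z\colon A\to\{1/R<|z|<R\}$ with $1<R<\infty$. Its \emph{core} is the curve $|z|=1$, and $\Mod A=\pi^{-1}\log R$.

The components of the complement of the cores in $\Omega$ are the \emph{pieces}. Every core separates $\Omega$, so the pieces are the vertices of a tree whose edges are the annuli. Given a piece $P$ and an adjacent annulus, choose $z$ so that $P$ lies on the side $|z|>1$, and attach to $P$ the disk $|z|\le1$. Doing this for all adjacent annuli gives a planar Riemann surface $P^+$. The stabilizer $G_P$ of $P$ acts on it conformally. As usual, we identify planar Riemann surfaces with domains in $\sph$.

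\begin{theorem}\label{theorem:general}
Suppose that a pair $(\Omega,G)$ has a collar system with the following properties.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item\label{cond:simple} For each piece $P$, the pair $(P^+,G_P)$ is simple.
\item\label{cond:lower} For each piece $P$, the moduli of the annuli adjacent to $P$ have a positive lower bound, which may depend on $P$.
\item\label{cond:ray} If $A_1,A_2,\dots$ are the edges of an infinite ray in the tree of pieces, then $\sum_k\Mod A_k=\infty$.
\end{enumerate}
Then $(\Omega,G)$ has a symmetric uniformization.
\end{theorem}

Conditions \ref{cond:lower} and \ref{cond:ray} hold when all the moduli have a common positive lower bound. Condition \ref{cond:ray} is a modular test of classical type. For related conditions and for infinitely generated Schottky groups see \cite{MT13,BM25,Hid26}.

We do not know whether every pair has a symmetric uniformization. That question, which asks for the conclusions of Theorems \ref{known:Koebe} and \ref{known:Maskit} simultaneously and without any hypothesis, is not settled here.

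\subsection{Proof strategy}
In Section \ref{section:simple} we treat simple pairs. We apply Theorem \ref{known:Koebe} to small neighborhoods of the ends, one from each orbit, and transport the results by the group. This gives an invariant model whose ends are round in local charts. We approximate this model from outside by invariant countably connected domains, for which symmetry follows from the uniqueness in Theorem \ref{known:HS}. The limit is controlled by Schramm's transboundary length--area estimate, in a form close to the one in \cite{KN}. One passage to the limit makes all ends except $b$ round, and a second one makes $b$ round. The idea of dealing with an exceptional end in a separate step comes from \cite{HS95,Sch95}.

In Section \ref{section:combination} we assemble the pieces along round circles, in the manner of the Klein--Maskit combination theorems \cite{Mas88}. The resulting map is only locally quasiconformal. We correct it by a sequence of Beltrami equations that are invariant under reflections, a device due to Sibner \cite{Sib68}. The corrections have unbounded dilatation in general. Conditions \ref{cond:lower} and \ref{cond:ray} keep the ends round in the limit.

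In Section \ref{section:finite} we construct a collar system for every finitely generated group, using Ahlfors' finiteness theorem and Maskit's planarity theorem. Topological classifications of such actions are given in \cite{Geo20,Bow22}.

\section{Groups that fix an end}\label{section:simple}

\subsection{Ends and limits}
Let $\pi_Y\colon\sph\to\hat Y$ be the quotient map. Preimages of connected sets under $\pi_Y$ are connected. A homeomorphism $f\colon Y\to Y'$ between domains extends to a homeomorphism $\hat f\colon\hat Y\to\hat Y'$; see \cite[Section 3]{NY20}. We regard ends both as points of $\hat Y$ and as subsets of $\sph$. We will use that if there is a proper equivariant surjection between two spaces, then an action is properly discontinuous on one exactly when it is so on the other.

Lengths and diameters in the target of a map are spherical. We write $\D(x,r)$ and $\mathbb S(x,r)$ for Euclidean disks and circles.

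\begin{lemma}\label{lemma:limit}
Let $(Y,H)$ be a pair and let $f_j\colon Y\to\sph$ be embeddings with $f_jHf_j^{-1}\subset\Mob$. Suppose that on each relatively compact subdomain of $Y$ the map $f_j$ is conformal for all large $j$. Normalize the maps $f_j$, by postcomposition with M\"obius transformations, to fix three given points of $Y$. Then a subsequence converges locally uniformly to a conformal map $f$ with $fHf^{-1}\subset\Mob$. Along this subsequence, each compact subset of $f(Y)$ lies in $f_j(Y)$ for all large $j$.
\end{lemma}

\begin{proof}
The normalized maps form a normal family, and every limit is conformal. For $g\in H$, the M\"obius transformation $f_jgf_j^{-1}$ sends the three points to three points that have distinct limits. Hence these transformations converge to a M\"obius transformation, which extends $fgf^{-1}$. The last claim follows from the argument principle.
\end{proof}

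\begin{lemma}\label{lemma:cover}
Let $(Y,H)$ be a pair, and let $Z\supset Y$ be an invariant open subset of $\hat Y$ on which $H$ acts properly discontinuously. Then $Z\setminus Y$ is covered by an invariant family $\mathcal V$ of Jordan regions, locally finite in $Z$, with pairwise disjoint closures in $Z$ and with boundaries in $Y$. The stabilizer $H_V$ of each $V\in\mathcal V$ is finite and cyclic. If $H_V$ is non-trivial, then it fixes one end in $V$ and acts freely on the rest of $\overline V$.
\end{lemma}

\begin{proof}
By Ker\'ekj\'art\'o's theorem \cite{CK94}, the stabilizer of a point of $Z$ acts near that point as a finite group of rotations, up to topological conjugacy. So $Z\to Z/H$ is a branched covering of surfaces, with a closed discrete set of branch values.

The image $B$ of $Z\setminus Y$ is closed and totally disconnected. Partition $B$ into a locally finite family of compact relatively open sets, each lying in a small coordinate disk. We can arrange that these disks form a locally finite family, that each contains at most one branch value, and that such a value belongs to $B$. Surround the sets by disjoint compact subsurfaces, each in its coordinate disk and with boundary off $B$. Fill in their holes, and keep only the maximal disks. The components of the preimages of the interiors of these disks form the required family.
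\end{proof}

\subsection{A length--area estimate}

\begin{lemma}\label{lemma:length}
Let $\mathcal D$ be a family of pairwise disjoint closed disks in $\C$, let $x\in\C$ lie in none of them, and let $R,\varepsilon>0$. There exists $t\in(0,R)$ with the following property. Suppose that $W\subset\C$ is open, that $g\colon W\to\sph$ is conformal, that $\mathcal D'\subset\mathcal D$, and that $\{Q_q\}_{q\in\mathcal D'}$ are pairwise disjoint round sets. Then for some $r\in(t,R)$ we have
\begin{equation}\label{eq:length}
L(r)\coloneqq\ell\bigl(g(W\cap\mathbb S(x,r))\bigr)+\sum_{\substack{q\in\mathcal D'\\ q\cap\mathbb S(x,r)\ne\emptyset}}\diam Q_q<\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
For each $s>0$, only finitely many disks of $\mathcal D$ meet both $\mathbb S(x,s)$ and $\mathbb S(x,s/2)$, and each has positive distance from $x$. So for any $N$ we can choose disjoint annuli $A_k=\{t_k<|z-x|<2t_k\}$, $k=1,\dots,N$, inside $\D(x,R)$, such that no disk of $\mathcal D$ meets two of them. Let $t=\min_k t_k$ and
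\[
m_k=\operatorname{area}g(W\cap A_k)+\sum_{\substack{q\in\mathcal D'\\ q\cap A_k\ne\emptyset}}(\diam Q_q)^2 .
\]
The sets $Q_q$ are round and disjoint, so $\sum_k m_k\le C$. Here and below $C$ denotes an absolute constant. Fix $k$ with $m_k\le C/N$.

Let $\lambda(q)$ be the length of the interval of radii $r\in(t_k,2t_k)$ for which $\mathbb S(x,r)$ meets $q$. Then $q\cap\overline{A_k}$ contains a disk of diameter $\lambda(q)$, so $\sum_q\lambda(q)^2\le12t_k^2$. Applying the Cauchy--Schwarz inequality to each of the two terms of $L$, we obtain
\[
\frac1{t_k}\int_{t_k}^{2t_k}L(r)\,dr\le Cm_k^{1/2}\le CN^{-1/2}.
\]
It remains to take $N$ large in terms of $\varepsilon$.
\end{proof}

\subsection{Ends that are round in local charts}

\begin{proposition}\label{prop:local}
Let $Y$ be a domain, let $b\in\mathcal C(Y)$ or $b=\emptyset$, and let $X=\sph\setminus b$. Let $H$ be a group of conformal automorphisms of $X$ that preserves $Y$ and acts properly discontinuously on $X$. Suppose that each end of $Y$ other than $b$ lies in an open set $V\subset X$ such that
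\begin{enumerate}[label=\normalfont(\roman*)]
\item $V$ contains every end of $Y$ that it meets, and
\item some conformal map of $V$ into $\C$ takes all these ends to round sets.
\end{enumerate}
Then $(Y,H)$ has a symmetric uniformization.
\end{proposition}

\begin{proof}
The non-degenerate ends in $X$ have interior points, so they form countably many orbits. Let $Y_j$ be the complement in $X$ of the first $j$ orbits, or of all of them if there are fewer. By proper discontinuity the removed ends are locally finite in $X$. Hence $Y_j\supset Y$ is an invariant countably connected domain.

Theorem \ref{known:HS} gives a conformal map $f_j$ from $Y_j$ onto a circle domain, and its uniqueness statement gives $f_jHf_j^{-1}\subset\Mob$. By Lemma \ref{lemma:limit} we may assume that each $f_j$ fixes three points $z_0,z_1,z_2\in Y$, and that $f_j\to f$ on $Y$, where $f$ is conformal and $fHf^{-1}\subset\Mob$.

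We claim that $\hat f(p)$ is round in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $p\ne b$ is a degenerate end;
\item $p\ne b$ is a non-degenerate end;
\item $p=b$ is non-degenerate, $\infty\in Y$, and all the other ends of $Y$ are round.
\end{enumerate}
In cases (a) and (b) we work in a chart $V\supset p$ as in the statement. In case (c) we use the identity chart on $\C$.

Fix $x\in\partial p$ and a small $\varepsilon>0$. Choose $R$ so that $\overline{\D}(x,R)$ lies in the chart and avoids $z_0,z_1,z_2$. In cases (b) and (c) we also require that $\mathbb S(x,r)$ meet $p$ for all $r<R$. Let $\mathcal D$ consist of the non-degenerate ends in the chart other than $p$, and let $t$ be given by Lemma \ref{lemma:length}. Note that $t$ does not depend on $j$.

Let $j$ be large. Apply the lemma with $g=f_j$, with $\mathcal D'=\mathcal D\cap\mathcal C(Y_j)$, and with $Q_q=\hat f_j(q)$. We obtain a circle $S=\mathbb S(x,r)$, $t<r<R$, that satisfies \eqref{eq:length}. Put
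\[
\Sigma=f_j(S\cap Y_j)\cup\bigcup_{\substack{q\in\mathcal C(Y_j)\\ q\cap S\ne\emptyset}}\hat f_j(q).
\]
If $z\in Y\cap\D(x,t)$, then $\Sigma$ separates $f_j(z)$ from each of $z_0,z_1,z_2$. Indeed, a connected set avoiding $\Sigma$ corresponds, through $\hat f_j$ and the two quotient maps, to a connected set avoiding $S$.

In case (a), the circle $S$ meets finitely many ends of $Y_j$. So $\Sigma$ is a connected chain of arcs and round sets, and $\diam\Sigma<\varepsilon$. Thus $\Sigma$ lies in a closed ball of radius $\varepsilon$. The complement of this ball is connected and contains one of $z_0,z_1,z_2$, so the ball contains $f_j(Y\cap\D(x,t))$. In the limit we get $\diam f(Y\cap\D(x,t))\le2\varepsilon$. As $\varepsilon$ is arbitrary, $\hat f(p)$ is a point.

In cases (b) and (c), $p$ is an end of $Y_j$ for large $j$. Let $Q_j=\hat f_j(p)$. By the last claim of Lemma \ref{lemma:limit}, the distance from $Q_j$ to $z_0$ has a positive lower bound, and we take $\varepsilon$ smaller than this bound. Each component of $S\setminus p$ is an open arc with endpoints in $p$, along which the ends of $Y_j$ are locally finite. The corresponding part of $\Sigma$ is a chain of arcs and round sets that accumulates at $Q_j$. By \eqref{eq:length}, the set $\Sigma$ therefore lies in the closed $\varepsilon$-neighborhood of $Q_j$. The complement of this neighborhood is a disk containing $z_0$. Hence
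\begin{equation}\label{eq:near}
\operatorname{dist}(f_j(z),Q_j)\le\varepsilon\quad\text{for all $z\in Y\cap\D(x,t)$ and all large $j$.}
\end{equation}

Let $Q$ be a Hausdorff limit of a subsequence of $\{Q_j\}$. It is round, and it is disjoint from $f(Y)$ by Lemma \ref{lemma:limit}. Since $x\in\partial p$ and $\varepsilon$ are arbitrary, \eqref{eq:near} shows that all cluster values of $f$ at $p$ lie in $Q$. That is, $\partial\hat f(p)\subset Q$. The connected set $Q$ therefore lies in the component $\hat f(p)$. On the other hand, $\sph\setminus Q$ is connected, contains $f(Y)$, and avoids $\partial\hat f(p)$, so it is disjoint from $\hat f(p)$. Thus $\hat f(p)=Q$, and the claim is proved.

By cases (a) and (b), every end of $Y'=f(Y)$ other than $b'=\hat f(b)$ is round. If $b'$ is empty or a point, we are done. Otherwise, apply a M\"obius transformation so that $\infty\in Y'$. The M\"obius group $fHf^{-1}$ preserves $X'=\sph\setminus b'$. It acts properly discontinuously there, because $X$ and $X'$ both map properly and equivariantly onto $\hat Y\setminus\{b\}$. So the hypotheses of the proposition hold for $Y'$, with the single chart $X'\setminus\{\infty\}$. We repeat the construction for $Y'$. This time case (c) applies as well, and all ends become round.
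\end{proof}

\subsection{Simple pairs}

\begin{theorem}\label{theorem:simple}
Every simple pair $(Y,H)$ has a symmetric uniformization.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be given by Lemma \ref{lemma:cover} for $Z=\hat Y\setminus\{b\}$. For $V\in\mathcal V$, the surface $V\cap Y$ contains an $H_V$-invariant annulus adjacent to $\partial V$. This annulus has a conformal coordinate $1<|z|<R$ in which $\partial V$ corresponds to $|z|=1$ and $H_V$ acts by rotations. Attach the disk $\Delta_V=\{|z|\le1\}$ to $V\cap Y$. We obtain a pair $(Y_V,H_V)$, whose ends are the ends of $Y$ in $V$.

Suppose for the moment that every pair $(Y_V,H_V)$ has a symmetric uniformization $\phi_V$. Choose $\phi_V$ for one $V$ in each orbit, sending the center of $\Delta_V$ to $\infty$, and transport these maps by $H$. Then $\phi_{gV}\circ g\circ\phi_V^{-1}$ is a M\"obius transformation for all $g\in H$ and $V\in\mathcal V$.

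The Jordan region $V^*=\sph\setminus\phi_V(\Delta_V)\subset\C$ is the union of $\phi_V(V\cap Y)$ and a compact set with round components. Glue $V^*$ to $Y$ by means of $\phi_V$, for every $V\in\mathcal V$. This gives a Riemann surface $X\supset Y$. Topologically, $X$ arises from $Z$ by replacing each disk $V$ with the disk $V^*$, so it is simply connected. The action of $H$ extends conformally to $X$. It is properly discontinuous, since $X$ maps properly and equivariantly onto $Z$.

Identify $X$ with $\sph$, $\C$, or $\D$. Each component of $X\setminus Y$ is enclosed by one of the curves $\partial V\subset Y$. So $\sph\setminus X$ is empty or is an end of $Y$. Proposition \ref{prop:local} now applies, with the charts $V^*$, and gives a symmetric uniformization of $(Y,H)$.

It remains to find the maps $\phi_V$. If $H_V$ is trivial, we use Theorem \ref{known:Koebe}. This proves the theorem in the special case that no end other than $b$ has a non-trivial stabilizer. If $H_V$ is non-trivial, then it is finite, fixes one end of $Y_V$, and acts freely on the other ends. So the special case applies to $(Y_V,H_V)$, with the fixed end in the role of $b$.
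\end{proof}

\section{Combination along annuli}\label{section:combination}

\subsection{Two quasiconformal lemmas}
The first lemma is Sibner's reflection argument \cite{Sib68}, with a group added. For a circle domain $D$, let $\mathcal R(D)$ be the group generated by the reflections in the boundaries of its complementary disks. The domains $r(D)$, $r\in\mathcal R(D)$, are pairwise disjoint. If $r_1\cdots r_k$ is a non-empty reduced word in the generators, then $r_1\cdots r_k(D)$ lies in the disk belonging to $r_1$.

\begin{lemma}\label{lemma:sibner}
Let $D$ be a circle domain, let $\Gamma$ be a group of M\"obius transformations preserving $D$, and let $\mu$ be a $\Gamma$-invariant Beltrami coefficient on $D$ with $\|\mu\|_\infty<1$. Extend $\mu$ to the domains $r(D)$ by $\mathcal R(D)$-invariance, and by zero elsewhere. Let $h$ be a quasiconformal map of $\sph$ with this coefficient. Then $h$ conjugates $\Gamma$ and $\mathcal R(D)$ to groups of M\"obius and anti-M\"obius transformations, and $h(D)$ is a circle domain.
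\end{lemma}

\begin{proof}
Since $\Gamma$ normalizes $\mathcal R(D)$, the extended coefficient is invariant under both groups. Hence the conjugated maps are conformal or anticonformal homeomorphisms of $\sph$. The image of a boundary circle of $D$ is the fixed point set of an anti-M\"obius involution, so it is a circle.
\end{proof}

\begin{lemma}\label{lemma:straighten}
There are absolute constants $c\in(0,1/4)$ and $K_0$ with the following property. Let $\phi\colon\D\to\sph$ be conformal, and let $M$ be the M\"obius transformation that agrees with $\phi$ to second order at $0$. Then there is a $K_0$-quasiconformal map $\widetilde\phi$ from $\D$ onto $\phi(\D)$ that equals $M$ for $|\zeta|\le c$ and equals $\phi$ for $|\zeta|\ge2c$. The assignment $\phi\mapsto\widetilde\phi$ commutes with postcomposition by M\"obius transformations and with precomposition by rotations.
\end{lemma}

\begin{proof}
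Let $\psi=M^{-1}\circ\phi=\zeta+O(\zeta^3)$. The area theorem, applied to $1/\psi(1/\zeta)$, gives $|\psi(\zeta)-\zeta|\le C|\zeta|^3$ and $|\psi'(\zeta)-1|\le C|\zeta|^2$ for $|\zeta|\le1/4$. Fix a smooth function $\chi$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Put
\[
\widetilde\psi(\zeta)=\zeta+\chi(|\zeta|/c)\,(\psi(\zeta)-\zeta)\quad\text{for $|\zeta|\le2c$},
\]
and $\widetilde\psi=\psi$ elsewhere. On $|\zeta|\le2c$ the differential of $\widetilde\psi$ differs from the identity by $O(c^2)$. For small $c$, the map $\widetilde\psi$ is therefore a quasiconformal embedding of this disk with the same boundary values as $\psi$, and hence with the same image. Take $\widetilde\phi=M\circ\widetilde\psi$.
\end{proof}

\subsection{A locally quasiconformal model}
For the rest of this section, let $\mathcal A$ be a collar system as in Theorem \ref{theorem:general}. We shrink the annuli, keeping their cores, so that $R\le2$ for each of them. This preserves all three conditions.

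By condition \ref{cond:simple} and Theorem \ref{theorem:simple}, each pair $(P^+,G_P)$ has a symmetric uniformization $u_P\colon P^+\to D_P$. We choose these maps for one piece in each orbit and transport them by $G$. Then
\begin{equation}\label{eq:transport}
u_{gP}\circ g\circ u_P^{-1}\in\Mob\quad\text{for every piece $P$ and every $g\in G$.}
\end{equation}

Let $A$ be adjacent to $P$, so that $\{|z|<R\}$ is a coordinate disk in $P^+$. Apply Lemma \ref{lemma:straighten} to $\phi(\zeta)=u_P(R\zeta)$, obtaining $M$ and $\widetilde\phi$. Let $s$ be the map from $\{1\le|z|<R\}$ onto $\{c/2\le|\zeta|<1\}$ that preserves arguments, equals $z/R$ for $|z|\ge\sqrt R$, and has $\log|s|$ affine in $\log|z|$ for $1\le|z|\le\sqrt R$.

Let $\overline P$ be the closure of $P$ in $\Omega$. Define $w_P$ on $\overline P$ to be $\widetilde\phi\circ s$ on each adjacent half-annulus and $u_P$ elsewhere. Write
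\[
N_{P,A}(z)=M(cz/2),\qquad C_{P,A}=N_{P,A}(\overline\D).
\]
We call the round disks $C_{P,A}$ the \emph{caps} of $P$. They are pairwise disjoint subsets of $D_P$. The following facts are immediate from the construction.
\begin{itemize}
\item The map $w_P$ takes $P$ homeomorphically onto $D_P\setminus\bigcup_AC_{P,A}$, and it is conformal outside the annuli.
\item On $A\cap P$ its dilatation is bounded in terms of a lower bound for $\Mod A$.
\item On the core of $A$ it equals $N_{P,A}$, and $w_P(A\cap P)\supset N_{P,A}(\{1<|z|<2\})$.
\item The maps $w_{gP}\circ g$ and $w_P$ differ by the M\"obius transformation in \eqref{eq:transport}.
\end{itemize}

Suppose that $P$ and $P'$ are the two pieces adjacent to $A$. Their coordinates on $A$ can be taken to be $z$ and $1/z$. Hence there is a M\"obius transformation $T$ with $T\circ w_{P'}=w_P$ on the core, and $T$ maps $C_{P',A}$ onto the closure of the complement of $C_{P,A}$. Since the pieces form a tree, we can postcompose the maps $u_P$ with M\"obius transformations so that every such $T$ is the identity. The maps $w_P$ then define a single continuous map $w\colon\Omega\to\sph$.

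By induction on the distance in the tree, $w$ maps the part of $\Omega$ that lies beyond the core of $A$, as seen from $P$, into the interior of $C_{P,A}$. It follows that $w$ is injective, so it is a locally quasiconformal embedding. Put $D=w(\Omega)$. The last property of $w_P$ above shows that, for $g\in G$, the map $wgw^{-1}$ agrees with a M\"obius transformation on each $w(\overline P)$. The transformations for two adjacent pieces agree on a circle, so they are equal. Thus $\Gamma=wGw^{-1}\subset\Mob$.

The next lemma identifies the ends of $D$, and will do the same for the final domain.

\begin{lemma}\label{lemma:ends}
Let $F\colon\Omega\to\sph$ be an embedding. Suppose that for each piece $P$ there is a homeomorphism $H_P$ of $\sph$ with $F=H_P\circ w$ on $\overline P$. Then the ends of $F(\Omega)$ are the following sets:
\begin{enumerate}[label=\normalfont(\roman*)]
\item the sets $H_P(Q)$, where $P$ is a piece and $Q\in\mathcal C(D_P)$;
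\item the decreasing intersections $\bigcap_kH_{P_k}(C_{P_k,A_k})$, where $P_1,A_1,P_2,A_2,\dots$ is an infinite ray in the tree.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of $\Omega$ beyond the core of $A$, as seen from $P$, is connected. So $F$ maps it into the interior of $H_P(C_{P,A})$. Hence $F(\Omega)\subset H_P(D_P)$, and each set in (i) is a continuum disjoint from $F(\Omega)$. The same is true of each set in (ii), since every point of $\Omega$ lies on the near side of $A_k$ for large $k$. A connected set disjoint from $F(\Omega)$ cannot cross the image of a core. It follows that all these continua are ends.

Conversely, let $E$ be an end and start at any piece $P$. If $E$ lies in the image of a cap of $P$, move across the corresponding annulus to the next piece. This walk never backtracks. If it stops at $P$, then $E$ avoids $H_P(D_P)$ and is of type (i). If it does not stop, then $E$ is of type (ii).
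\end{proof}

Apply the lemma to $F=w$. A decreasing intersection of closed round disks is round, so $D$ is a circle domain.

\subsection{Proof of Theorem \ref{theorem:general}}
Let $\mu$ be the Beltrami coefficient of $w^{-1}$ on $D$. It is $\Gamma$-invariant and vanishes outside the images of the annuli. Let $\mu_j$ be equal to $\mu$ on $w(A)$ when $\Mod A\ge1/j$, and zero elsewhere. Then $\mu_j$ is $\Gamma$-invariant and $\|\mu_j\|_\infty<1$.

Let $h_j$ be given by Lemma \ref{lemma:sibner} for $\mu_j$, and put $f_j=h_j\circ w$. Then $f_jGf_j^{-1}\subset\Mob$, and $f_j$ is conformal outside the annuli of modulus less than $1/j$. A compact subset of $\Omega$ meets only finitely many annuli. So by Lemma \ref{lemma:limit} we may assume that $f_j$ converges to a conformal map $f$ with $fGf^{-1}\subset\Mob$. We must show that $f(\Omega)$ is a circle domain.

Fix a piece $P$. We will alter $h_j$ so that its dilatation is bounded independently of $j$, without changing it on $w(\overline P)$. By condition \ref{cond:lower}, there is $K=K(P)$ such that every $h_j$ is $K$-quasiconformal on $w(P)$ and on $w(A)$ for all $A$ adjacent to $P$. In particular, $h_j\circ N_{P,A}$ is $K$-quasiconformal on the fixed annulus $\{1/2<|z|<2\}$.

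By the quasiconformal extension theorem \cite[Theorem II.8.1]{LV73}, the restriction of $h_j\circ N_{P,A}$ to the unit circle extends to a $K'$-quasiconformal map of $\sph$, where $K'\ge K$ depends only on $K$. So $h_j|_{\partial C_{P,A}}$ extends to a $K'$-quasiconformal map from $C_{P,A}$ onto $h_j(C_{P,A})$.

By Lemma \ref{lemma:ends}, the ends of $D_P$ are ends of $D$. Thus $\mathcal R(D_P)\subset\mathcal R(D)$, and $h_j$ conjugates $\mathcal R(D_P)$ to a group of M\"obius and anti-M\"obius transformations. The same kind of extension therefore exists in each of the pairwise disjoint disks
\begin{equation}\label{eq:caps}
r(C_{P,A}),\qquad r\in\mathcal R(D_P),\quad A\text{ adjacent to }P.
\end{equation}
Let $H_j$ be obtained from $h_j$ by using these extensions in all the disks \eqref{eq:caps}. For fixed $j$, the maps obtained by making finitely many of the replacements are uniformly quasiconformal and agree on $w(P)$. They converge pointwise to $H_j$, so $H_j$ is quasiconformal.

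We claim that $H_j$ is $K'$-quasiconformal. Outside the disks \eqref{eq:caps} it equals $h_j$, so the two maps have the same derivative almost everywhere on that set. The Beltrami coefficient of $h_j$ vanishes except at points $r_1\cdots r_k(d)$, where $d\in D$ and the word is reduced in the generators of $\mathcal R(D)$. There are two possibilities.
\begin{itemize}
\item Some letter is not a generator of $\mathcal R(D_P)$. Let $r_i$ be the first such letter. Its disk lies in a cap of $P$, so the point lies in one of the disks \eqref{eq:caps}.
\item The word represents an element $r\in\mathcal R(D_P)$. Since $D\subset D_P$, the point lies in one of the disks \eqref{eq:caps} or in $r(w(P))$. On the latter set $h_j$ is $K$-quasiconformal.
\end{itemize}
This proves the claim.

On $w(\overline P)$ we have $H_j=f_j\circ w^{-1}$, and these maps converge to an injective map. Hence a subsequence of $\{H_j\}$ converges uniformly to a homeomorphism $H_P$ of $\sph$, with $f=H_P\circ w$ on $\overline P$. If $Q\in\mathcal C(D_P)$, then each disk \eqref{eq:caps} is contained in $Q$ or disjoint from it. So $H_j(Q)=h_j(Q)$, which is round. Therefore $H_P(Q)$ is round.

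Since $P$ was arbitrary, Lemma \ref{lemma:ends} applies to $F=f$, and all ends of type (i) are round. An end of type (ii) is separated from a fixed disk in $f(\Omega)$ by the disjoint annuli $f(A_k)$, $k\ge2$. By condition \ref{cond:ray} the sum of their moduli is infinite, so this end is a point by Gr\"otzsch's inequality. Thus $f(\Omega)$ is a circle domain.\qed

\section{Finitely generated groups}\label{section:finite}

We use two classical theorems. A surface is \emph{topologically finite} if it is homeomorphic to a closed surface with finitely many points removed.

\begin{known}[Ahlfors \cite{Ahl64}]\label{known:Ahlfors}
Let $G$ be a finitely generated Kleinian group and let $\Delta$ be an invariant component of its set of discontinuity. Then $\Delta/G$ is topologically finite, and $\Delta\to\Delta/G$ has finitely many branch values.
\end{known}

For elementary groups this follows from their classification.

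\begin{known}[Maskit \cite{Mas65}, {\cite[Chapter X]{Mas88}}]\label{known:planarity}
Let $\widetilde S\to S$ be an unbranched regular covering of a topologically finite orientable surface, with $\widetilde S$ planar. Then there are finitely many disjoint simple closed curves $\gamma_i$ in $S$ and positive integers $n_i$ such that the subgroup of $\pi_1(S)$ defining the covering is the normal closure of the classes $\gamma_i^{n_i}$.
\end{known}

\begin{proposition}\label{prop:collars}
Let $G$ be a finitely generated group of M\"obius transformations that preserves a domain $\Omega$ and acts properly discontinuously on it. Then $(\Omega,G)$ has a collar system, consisting of finitely many orbits, for which every pair $(P^+,G_P)$ is simple.
\end{proposition}

\begin{proof}
Let $\Delta$ be the component of the set of discontinuity of $G$ that contains $\Omega$. Let $\Omega'$ be the union of $\Omega$ and all its ends that are contained in $\Delta$. The remaining ends are those meeting the compact set $\sph\setminus\Delta$, and they form a closed subset of $\hat\Omega$. Hence $\Omega'$ is an invariant subdomain of $\Delta$, and none of its ends is contained in $\Delta$. Let $S\subset S_0$ be the surfaces $\Omega'/G\subset\Delta/G$ with the branch values removed.

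We first show that $S$ is topologically finite. Suppose that a simple closed curve in $S$ bounds a disk in $S_0$. This disk lifts to disks in $\Delta$ with boundaries in $\Omega'$. An end of $\Omega'$ meeting such a lift would be contained in it, which is impossible. So the disk lies in $S$. Consequently, $S$ is exhausted by compact connected subsurfaces $F$ such that no component of $S_0\setminus F$ is a disk. By Theorem \ref{known:Ahlfors}, these satisfy $\chi(F)\ge\chi(S_0)>-\infty$. Thus $S$ has finite first Betti number and is topologically finite.

Apply Theorem \ref{known:planarity} to the covering of $S$ given by $\Omega'$ with the branch points removed. We obtain curves $\gamma_i\subset S$ whose lifts are disjoint Jordan curves that normally generate $\pi_1(\Omega')$.

Next we move these curves into $\Omega/G$. Apply Lemma \ref{lemma:cover} with $Z=\pi_\Omega(\Omega')$. It yields an invariant, locally finite family of Jordan regions $V\subset\Omega'$ that cover $\Omega'\setminus\Omega$ and have disjoint closures and boundaries in $\Omega$. The closure of each projects to a closed disk in $\Omega'/G$ containing at most one branch value. The curves $\gamma_i$ meet only finitely many of these disks. In each such disk, push the curves outward from the branch value, or from a point off the curves if there is no branch value. After this isotopy of $S$, the curves avoid all the disks.

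Choose thin disjoint annular neighborhoods of the curves $\gamma_i$ in $S$ whose closures avoid the disks. Their lifts form a collar system $\mathcal A$ for $(\Omega,G)$, with finitely many orbits. It is also a collar system for $(\Omega',G)$, and its cores normally generate $\pi_1(\Omega')$. Attaching a disk to $\Omega'$ along every core gives a simply connected space. This space is the union of the surfaces $(P')^+$, where $P'$ ranges over the pieces of $\Omega'$, glued along disks in the pattern of a tree. By van Kampen's theorem, each $(P')^+$ is simply connected.

Every piece of $\Omega$ has the form $P=P'\cap\Omega$, and $G_P=G_{P'}$ acts properly discontinuously on $X=(P')^+$. Identify $X$ with $\sph$, $\C$, or $\D$. In the first case $G_P$ is finite. In the other cases, every component of $X\setminus P^+$ is enclosed by a curve $\partial V\subset P^+$. So $b=\sph\setminus X$ is an end of $P^+$, it is fixed by $G_P$, and $G_P$ acts properly discontinuously on $\widehat{P^+}\setminus\{b\}$. In all cases $(P^+,G_P)$ is simple.
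\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
If $\Omega$ has at most two ends, the conclusion follows from Theorem \ref{known:HS}. Otherwise $\pi_1(\Omega)$ is non-abelian, so the conformal automorphism group of $\Omega$ acts properly discontinuously. By Theorem \ref{known:Maskit} we may assume that $G\subset\Mob$. Proposition \ref{prop:collars} then gives a collar system satisfying condition \ref{cond:simple} of Theorem \ref{theorem:general}. It has finitely many orbits, so its moduli have a common positive lower bound, and conditions \ref{cond:lower} and \ref{cond:ray} hold as well. Theorem \ref{theorem:general} completes the proof.
\end{proof}

\end{document}
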